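# Placing an obstacle in a convex domain without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet spectrum of a bounded convex domain with a ball removed, as a function of the centre of the ball. In every dimension and for every radius, the first eigenvalue has no interior local minimum, so it is minimized only when the ball touches the boundary. The log-determinant is strictly concave and ζ(s) is strictly convex for 0 < s ≤ 1/2, even for star-shaped obstacles. We also prove the El Soufi–Harrell conjecture on the heat trace for all times outside a compact subinterval of (0,∞), and for all times when the ball is small and the domain is C². No symmetry is assumed.

## 1. Introduction

Let $D\subset\mathbb R^n$, $n\ge2$, be bounded, open and convex, with diameter $d$ and inradius $R$. Let $\Lambda=\Lambda_1<\Lambda_2\le\cdots$ be its Dirichlet eigenvalues and $\varphi>0$ its normalized ground state. Fix $0<r<R$ and put
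$$B_x=\overline{B(x,r)},\qquad \Omega_x=D\setminus B_x,\qquad D_r=\{x\in D:\operatorname{dist}(x,\partial D)>r\}.$$
The points of $\partial D_r$ are the *contact positions*. For $x\in\overline{D_r}$, let $\lambda_k(x)$ be the Dirichlet eigenvalues of $\Omega_x$, and let $Z_t(x)=\sum_k e^{-t\lambda_k(x)}$.

For $x,x'\in D_r$, the spectral zeta function $\zeta_s$ and the regularized determinant satisfy
$$\begin{aligned}
\zeta_s(x)-\zeta_s(x')&=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\big(Z_t(x)-Z_t(x')\big)\,dt,\\
\log\frac{\det(x')}{\det(x)}&=\int_0^\infty\big(Z_t(x)-Z_t(x')\big)\frac{dt}t .
\end{aligned}\tag{1}$$
Only these differences matter here. At a pole of $\zeta$, for rough $\partial D$, or at a contact position $x$, we take (1) as the definition up to an additive constant (see §2).

For a unit vector $e$, let $\sigma_{e,a}$ be the reflection in $\{y\cdot e=a\}$. Let $a(e)$ be the infimum of those $a$ for which $\sigma_{e,a}(D\cap\{y\cdot e>a\})\subset D$. The *heart* of $D$ [BMS] is
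$$\heartsuit=\{x\in\overline D: x\cdot e\le a(e)\text{ for all }e\}.$$

### Previous results

Harrell, Kröger and Kurata [HKK] used reflections to restrict the extremal positions for $\lambda_1$. In particular, if $D$ is convex **and has a hyperplane of symmetry**, a minimizing ball touches $\partial D$. Proving contact without symmetry is an open problem in Henrot's book [He, §3.5].

For convex $C^2$ domains, El Soufi and Harrell [EH, Theorem 1.2] proved that $Z_t$ has a minimizer in $\heartsuit$, and that it attains its maximum either at contact **or in the interior of $\heartsuit$**. They proved analogous statements for $\zeta_s$ and $-\log\det$. They conjectured that the minimum of $Z_t$ is never attained outside $\heartsuit$, and that the maxima occur only at contact.

The heart of an asymmetric domain typically has interior points, and reflection gives no information there. Later work uses reflection for the heat content [Li] and polarization for the first eigenvalue [AA], or localizes maximizers of $\lambda_1$ [GM]. In physics, Rahi, Kardar and Emig [RKE] gave a formal argument that Casimir energies, and the log-determinants from which they are built, are superharmonic in the position of a body. I know of no earlier result excluding interior minimizers of $\lambda_1$ for general convex $D$ and general $r$, or proving uniqueness of the optimal position for the determinant.

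### New results

Put $\kappa=\pi^2/d^2$, $\psi=\log\varphi$ and $\mathcal L=\Delta-2\nabla\psi\cdot\nabla$. Also put $\mu=\lambda_1-\Lambda$ and $\lambda_*=\min_{\overline{D_r}}\lambda_1>\Lambda$.

**Theorem A.** *In $D_r$, in the viscosity sense,*
$$\mathcal L\mu\le4\sqrt\mu\,|\nabla\mu|-4\kappa\mu,\tag{2}$$
$$\mathcal LZ_t\ge4\sum_ke^{-t\lambda_k}\big(\kappa t(\lambda_k-\Lambda)-4\lambda_k\big)\qquad(t>0).\tag{3}$$
*Moreover:*

1. *$\lambda_1$ has no local minimum in $D_r$. Thus every minimizing ball touches $\partial D$.*
2. *$Z_t$ has no local maximum in $D_r$ if $t>t_1:=\dfrac{4d^2}{\pi^2}\,\dfrac{\lambda_*}{\lambda_*-\Lambda}$.*
3. *There is $s_1=s_1(D,r)$ such that $\zeta_s$ has no local maximum in $D_r$ if $s>s_1$.*

Part 1 settles the contact question in Henrot's problem for all convex domains.

The next theorem allows any *star body* $O=\{q\le1\}$ as the obstacle. Here $q$ is continuous, positively homogeneous of degree one, and positive away from $0$. In this case $\Omega_x=D\setminus(x+O)$, and $D_r$ is replaced by the convex set $X=\{x:x+O\subset D\}$, assumed nonempty.

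**Theorem B.** *For every star body, the following functions are strictly convex on $X$:*
$$-\log\det,\qquad \zeta_s\quad(0<s\le\tfrac12),\qquad \int_0^T\big(Z_{\tau^2}(\cdot)-Z_{\tau^2}(x')\big)\,d\tau\quad(T>0,\ x'\in X).$$
*Each has exactly one minimizer in $\overline X$, increases strictly along rays from that point, and has no local maximum in $X$.*

We return to balls. Say that a function has the *contact property* if its supremum over $D_r$ is not attained in $D_r$. For $Z_t$, this means that every maximizer is a contact position.

**Theorem C.**

1. *For all $t,s>0$, every minimizer of $Z_t$, $\zeta_s$ or $-\log\det$ in $\overline{D_r}$ lies in $\heartsuit$.*
2. *There is $t_0=t_0(D,r)>0$ such that $Z_t$ has the contact property for $t<t_0$.*
3. *If $\partial D$ is $C^2$, there is $r_0(D)>0$ such that, for $r<r_0$, the functions $Z_t$ and $\zeta_s$ have the contact property for all $t,s>0$.*

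Thus the conjecture of [EH] holds for the minimum of the heat trace, for the determinant, and in full for small balls. **I do not prove the whole conjecture.** In the setting of [EH], the contact property remains open only for $r\ge r_0$, with $t\in[t_0,t_1]$ or $s\in(\frac12,s_1]$.

## 2. Brownian loops

Let $\beta$ be the Brownian bridge from $0$ to $0$ on $[0,1]$ with generator $\Delta$. Its supremum norm $\|\beta\|$ has Gaussian tails. Let $\mathfrak m$ be the image of $(4\pi)^{-n/2}dy\otimes\mathbb P$ under $(y,\beta)\mapsto y+\beta$. Every nonempty open set of continuous loops has positive $\mathfrak m$-measure. For bounded open $U$, the Feynman–Kac formula gives
$$\operatorname{Tr}e^{t\Delta_U}=(4\pi t)^{-n/2}\int\mathbb P(y+\sqrt t\beta\subset U)\,dy=\mathfrak m\{\omega:\sqrt t\,\omega\subset U\}.$$
This scaled representation also underlies the worldline method for Casimir energies [GLM].

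For a star body $O$ and $x\in\overline X$, define
$$\begin{aligned}
F_t(x)&=\mathfrak m\{\sqrt t\,\omega\text{ meets }O,\ x+\sqrt t\,\omega\subset D\}=\operatorname{Tr}e^{t\Delta_D}-Z_t(x),\\
G_t(x)&=\mathfrak m\{\sqrt t\,\omega\text{ meets }O,\ x+\sqrt t\,\omega\not\subset D\}.
\end{aligned}$$
The sum $F_t+G_t$ is finite and independent of $x$. Hence $Z_t-G_t$ is independent of $x$.

Write $\gamma=\sqrt t\beta$, $W=\{z:z+\gamma\text{ meets }O\}$ and $Y=\{y:y+\gamma\subset D\}$. Then
$$F_t(x)=(4\pi t)^{-n/2}\,\mathbb E\,|W\cap(Y-x)|.\tag{4}$$
The set $Y$ is an open convex subset of $D$. So the volume in (4) is Lipschitz in $x$, with a constant depending only on $n$ and $d$. Thus $Z_t$ is continuous on $\overline X$. By the continuity theorem for Laplace transforms, so is each $\lambda_k$. We have $\lambda_1(x)>\Lambda$ because $\Lambda$ is simple and $\varphi>0$. Hence $\lambda_*>\Lambda$.

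We need two bounds on $G_t$. First let $g=\operatorname{dist}(x+O,\partial D)$. If $y+\gamma$ meets both $x+O$ and $D^c$, then $2\|\gamma\|\ge g$ and $\operatorname{dist}(y,D)\le\|\gamma\|$. Therefore
$$G_t(x)\le Ct^{-n/2}e^{-cg^2/t}\qquad(t\le1),\tag{5}$$
with positive constants depending only on $n$ and $d$.

Next suppose that the ball $B_{x^*}$ touches $\partial D$ at $x^*+rN$, where $|N|=1$. Then
$$D\subset\{y:N\cdot(y-x^*)<r\}.\tag{6}$$
Consider the ball of diameter $\min(r,\sqrt t)$ inside $B_{x^*}$ and tangent at that point. If $y$ lies in this small ball and $N\cdot\beta(\frac12)\ge1$, then $y+\gamma$ leaves $D$. Therefore
$$G_t(x^*)\ge c_n\,t^{-n/2}\min(r,\sqrt t)^n.\tag{7}$$

By (5), the integrals (1) converge for $x,x'\in X$. Since $G_t\ge0$, Fatou's lemma shows that (1) extends $\zeta_s$ (for $s>0$) and $-\log\det$ to lower semicontinuous functions $\overline X\to(-\infty,+\infty]$. In particular, their minima exist.

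## 3. Proof of Theorem A

The viscosity inequality $\mathcal Lf\ge g$ means that $\mathcal L\chi(x)\ge g(x)$ whenever $\chi\in C^2$ and $f-\chi$ has a local maximum at $x$. Inequality (2) is read in the same way, with local minima and with $\nabla\chi$ in place of $\nabla\mu$. Such inequalities are stable under locally uniform convergence of the functions and coefficients [CIL, §6].

In Steps 1–4, assume that $D$ is smooth and strictly convex. Andrews and Clutterbuck [AC, Theorem 1.5] proved that then
$$\big(\nabla\psi(y)-\nabla\psi(z)\big)\cdot\frac{y-z}{|y-z|}\le-\frac{2\pi}d\tan\frac{\pi|y-z|}{2d}\qquad(y\ne z\in D).$$
Letting $z\to y$ gives
$$\nabla^2\psi\le-\kappa\,\mathrm{Id}.\tag{8}$$

Fix $x\in D_r$. Write $B=B_x$ and $\Omega=\Omega_x$, and let $\nu(y)=(y-x)/r$ on $\partial B$. Let $u_k$ be real orthonormal eigenfunctions of $\Omega$. Put $\mu_k=\lambda_k(x)-\Lambda$ and $h_k=u_k/\varphi$.

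By Hopf's lemma, $\nabla\varphi\ne0$ on $\partial D$, so $h_k$ is smooth on $\overline\Omega$. It vanishes on $\partial B$ and satisfies
$$\Delta h_k+2\nabla\psi\cdot\nabla h_k+\mu_kh_k=0,\qquad\int_\Omega\varphi^2\nabla h_j\cdot\nabla h_k=\mu_k\delta_{jk}.\tag{9}$$
We also use
$$u_k\nabla\psi=\nabla u_k-\varphi\nabla h_k.\tag{10}$$

### Step 1. A Rellich identity

Put $E_k=|\nabla h_k|^2-\mu_kh_k^2$ and $b_k=\int_{\partial B}(\partial_\nu u_k)^2\nu$. We claim that
$$\int_\Omega E_k\nabla(\varphi^2)=b_k,\qquad I_k:=\int_\Omega E_k\Delta(\varphi^2)\le-4\kappa\mu_k+2\nabla\psi(x)\cdot b_k.\tag{11}$$

For a vector field $V$, equation (9) gives
$$\operatorname{div}\Big(\varphi^2\big[E_kV-2(V\cdot\nabla h_k)\nabla h_k\big]\Big)=E_k\operatorname{div}(\varphi^2V)-2\varphi^2\,\nabla V(\nabla h_k,\nabla h_k).$$
Suppose that $\varphi^2V$ is smooth on $\overline\Omega$ and vanishes on $\partial D$. On $\partial B$, the outer normal of $\Omega$ is $-\nu$, and $\varphi\nabla h_k=(\partial_\nu u_k)\nu$. Integration yields
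$$\int_\Omega E_k\operatorname{div}(\varphi^2V)=2\int_\Omega\varphi^2\,\nabla V(\nabla h_k,\nabla h_k)+\int_{\partial B}(\partial_\nu u_k)^2\,V\cdot\nu.$$

Constant fields $V$ give the first part of (11). The field $V=2\nabla\psi$ is admissible, since $\varphi^2V=\nabla(\varphi^2)$. It gives
$$I_k=4\int_\Omega\varphi^2\,\nabla^2\psi(\nabla h_k,\nabla h_k)+2\int_{\partial B}(\partial_\nu u_k)^2\,\nabla\psi\cdot\nu.$$
The first term is at most $-4\kappa\mu_k$, by (8) and (9). Since $\nu(y)$ is a positive multiple of $y-x$, concavity of $\psi$ gives $\nabla\psi(y)\cdot\nu(y)\le\nabla\psi(x)\cdot\nu(y)$. This proves (11).

The choice $V=2\nabla\psi$ is suggested by the fact that heat flow expands a log-concave measure, as in Kim and Milman [KM].

### Step 2. Trial functions

Fix $m\ge1$. Extend $h_1,\dots,h_m$ smoothly across $\partial D$, with compact support, and extend $\varphi$ by zero. For small $a\in\mathbb R^n$, the functions $\varphi(y+a)h_k(y)$ belong to $H^1_0((D-a)\setminus B)$. This domain is a translate of $\Omega_{x+a}$. Define the $m\times m$ matrices
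$$M_{jk}(a)=\int_{B^c}\varphi(y+a)^2h_jh_k\,dy,\qquad A_{jk}(a)=\int_{B^c}\varphi(y+a)^2\,\nabla h_j\cdot\nabla h_k\,dy.$$
The trial functions have Gram matrix $M$ and, by integration by parts, energy matrix $A+\Lambda M$.

Since $\varphi^2\in W^{2,\infty}(\mathbb R^n)$, both $M$ and $A$ are $C^2$ in $a$. Indeed, their second derivatives are convolutions of an $L^\infty$ function with an $L^1$ function. At $a=0$ we have $M=\mathrm{Id}$, $A=\operatorname{diag}(\mu_k)$, and
$$\nabla_a(A_{kk}-\mu_kM_{kk})=b_k,\qquad\Delta_a(A_{kk}-\mu_kM_{kk})=I_k.\tag{12}$$

Put $K=M^{-1}A$. By the min–max principle, the $k$-th eigenvalue of $K(a)$ is at least $\lambda_k(x+a)-\Lambda$, with equality at $a=0$. Let primes denote derivatives at $0$ in one coordinate $a_i$. Differentiating $MK=A$ gives
$$K'=A'-M'K(0),\qquad K''=A''-M''K(0)-2M'K'.\tag{13}$$

### Step 3. The first eigenvalue

Take $m=1$. At $a=0$, (12) and (13) give $\nabla K=b_1$ and $\Delta K=I_1-2\nabla M\cdot b_1$. By (10),
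$$\nabla M=2\int u_1^2\nabla\psi=-2\int u_1\varphi\nabla h_1,$$
so $|\nabla M|\le2\sqrt{\mu_1}$. Together with (11), this gives
$$\Delta K-2\nabla\psi(x)\cdot\nabla K\le4\sqrt{\mu_1}\,|\nabla K|-4\kappa\mu_1.$$
If $\mu-\chi$ has a local minimum at $x$, then $K(a)-\chi(x+a)$ has a local minimum at $0$. Hence $\nabla\chi(x)=\nabla K(0)$ and $\Delta\chi(x)\le\Delta K(0)$. This proves (2).

### Step 4. Partial sums of the heat trace

Let $z_t(a)=\operatorname{Tr}e^{-t(\Lambda+K(a))}$. Then $z_t(a)\le\sum_{k\le m}e^{-t\lambda_k(x+a)}$, with equality at $a=0$. Put
$$p_k=e^{-t\lambda_k(x)},\qquad L_{jk}=\int_0^1p_j^\theta p_k^{1-\theta}\,d\theta\ge\sqrt{p_jp_k}.$$
Note that $p_k-p_j=t(\mu_j-\mu_k)L_{jk}$. Duhamel's formula gives
$$z_t'=-t\sum_kp_kK'_{kk},\qquad z_t''=-t\sum_kp_kK''_{kk}+t^2\sum_{j,k}L_{jk}K'_{jk}K'_{kj}.$$

By (13), $K'_{jk}=c_{jk}+\frac12(\mu_j-\mu_k)M'_{jk}$, where $c_{jk}=A'_{jk}-\frac12(\mu_j+\mu_k)M'_{jk}$ is symmetric. Substitute this and (13), and symmetrize in $j,k$:
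$$\begin{aligned}
z_t''+t\sum_kp_k(A''_{kk}-\mu_kM''_{kk})
&=\sum_{j,k}\Big[t^2L_{jk}c_{jk}^2+t(p_j+p_k)c_{jk}M'_{jk}+\frac{(p_j-p_k)^2}{4L_{jk}}(M'_{jk})^2\Big]\\
&=\sum_{j,k}\Big[L_{jk}\Big(tc_{jk}+\frac{p_j+p_k}{2L_{jk}}M'_{jk}\Big)^2-\frac{p_jp_k}{L_{jk}}(M'_{jk})^2\Big]\\
&\ge-\sum_kp_k\sum_j(M'_{jk})^2.
\end{aligned}$$
The last step uses $p_jp_k/L_{jk}\le(p_j+p_k)/2$. No simplicity of eigenvalues is needed.

Now $M'_{jk}=2\int u_ju_k\,\partial_i\psi$. By Bessel's inequality and (10),
$$\sum_{i,j}\big(\partial_iM_{jk}(0)\big)^2\le4\|u_k\nabla\psi\|_2^2\le4\big(\sqrt{\lambda_k}+\sqrt{\mu_k}\big)^2\le16\lambda_k.$$
Sum over $i$ and use (11), (12) and $\nabla z_t(0)=-t\sum_kp_kb_k$. We obtain
$$\Delta z_t(0)-2\nabla\psi(x)\cdot\nabla z_t(0)\ge4\sum_{k\le m}p_k(\kappa t\mu_k-4\lambda_k).\tag{14}$$
As in Step 3, this proves (3) with both sums truncated at $m$.

Multiply (14) by $t^{s-1}/\Gamma(s)$ and integrate over $t>0$. The comparison function becomes $\operatorname{Tr}(\Lambda+K(a))^{-s}$. So, in the viscosity sense,
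$$\mathcal L\sum_{k\le m}\lambda_k^{-s}\ge4\sum_{k\le m}\lambda_k^{-s}\Big(\kappa s\,\frac{\lambda_k-\Lambda}{\lambda_k}-4\lambda_k\Big).\tag{15}$$

### Step 5. Limits and conclusions

Exhaust a general convex $D$ by an increasing sequence of smooth strictly convex domains. Their diameters and first eigenvalues converge to $d$ and $\Lambda$. Their ground states converge to $\varphi$ in $L^2$, hence in $C^\infty_{\rm loc}(D)$. The eigenvalues of the perforated domains decrease to $\lambda_k(x)$, locally uniformly in $D_r$ by Dini's theorem. Thus (2), (15) and the truncated form of (3) hold for $D$.

Since $\lambda_k(x)\ge\Lambda_k\ge ck^{2/n}$, the series converge uniformly in $x$, provided $s>n/2+1$ in (15). We may therefore let $m\to\infty$. This proves (3).

At a local minimum of $\mu$, a constant test function in (2) would give $0\le-4\kappa\mu<0$. This proves part 1.

Put $\vartheta=1-\Lambda/\lambda_*>0$, so that $\lambda_k-\Lambda\ge\vartheta\lambda_k$. The right side of (3) is positive for $t>4/(\kappa\vartheta)=t_1$. This proves part 2.

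Finally, (15) gives $\mathcal L\zeta_s\ge4(\kappa\vartheta s\,\zeta_s-4\zeta_{s-1})$, where $\zeta_s=\sum\lambda_k^{-s}$. By log-convexity in $s$, the ratio $\zeta_{s-1}/\zeta_s$ is nonincreasing in $s$. At $s=n/2+2$ it is continuous, hence bounded, on $\overline{D_r}$. So the right side is positive throughout $D_r$ for large $s$. This proves part 3. ∎

## 4. Proof of Theorem B

Let $w:(0,\infty)\to[0,\infty)$ be nonincreasing and not identically zero, with at most polynomial growth in $1/\tau$ as $\tau\to0$. We show that
$$J(x)=\int_0^\infty w(\tau)\big(Z_{\tau^2}(x)-Z_{\tau^2}(x')\big)\,d\tau$$
is convex on $\overline X$, and strictly convex where it is finite. Since $J$ is lower semicontinuous and finite on $X$, the theorem follows by taking $w=\tau^{-1}$, $w=\tau^{2s-1}$ and $w=\mathbf 1_{(0,T)}$.

**Convexity.** Note that $\overline X\subset D$. For a nonzero loop $\omega$ and $x\in D$, put
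$$\rho(x,\omega)=\sup\{\tau\ge0:x+\tau\omega\subset D\},\qquad\rho^*(\omega)=\frac1{\min_\omega q}\in(0,\infty].$$
The set $\{(x,\tau)\in D\times[0,\infty):x+\tau\omega\subset D\}$ is convex and contains $D\times\{0\}$. Hence $\rho(\cdot,\omega)$ is concave, and $x+\tau\omega\subset D$ exactly when $\tau<\rho(x,\omega)$. Also, $\tau\omega$ meets $O$ exactly when $\tau\le\rho^*(\omega)$.

Define
$$\Phi_\omega(\rho)=-\int_1^\rho w(\tau)\,\mathbf 1_{\{\tau\le\rho^*(\omega)\}}\,d\tau\qquad(\rho>0).$$
The integrand is nonnegative and nonincreasing, so $\Phi_\omega$ is nonincreasing and convex. Therefore $x\mapsto\Phi_\omega(\rho(x,\omega))$ is convex.

Apply Tonelli's theorem to its positive and negative parts:
$$\int\Phi_\omega(\rho(x,\omega))\,d\mathfrak m(\omega)=\int_0^1w(\tau)G_{\tau^2}(x)\,d\tau-\int_1^\infty w(\tau)F_{\tau^2}(x)\,d\tau.$$
The last integral is finite because $F_t\le\operatorname{Tr}e^{t\Delta_D}$. By §2, the right side equals $J(x)$ plus a finite constant. Hence $J$ is convex.

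**Strictness.** Let $x_0\ne x_1$ be points of $\overline X$ where $J$ is finite. Since $D$ is bounded, there is $y\in(D-x_0)\setminus(\overline D-x_1)$. We have $q(y)>1$, because $O\subset\overline D-x_1$. A loop $\omega$ running back and forth along the segment $[y/q(y),y]$ has $\rho^*(\omega)=1$ and
$$\rho(x_1,\omega)<\rho^*(\omega)<\rho(x_0,\omega).\tag{16}$$

Choose $\tau_0$ with $w(\tau_0)>0$. Dilating $\omega$ preserves (16), so we may arrange $\rho^*(\omega)<\tau_0$. These strict inequalities persist on an open set of loops, which has positive measure.

For each loop in that set, $\Phi_\omega$ has a corner at $\rho^*(\omega)$, strictly between $\rho(x_1,\omega)$ and $\rho(x_0,\omega)$. The convexity inequality between $x_0$ and $x_1$ is therefore strict for these loops, and so it is strict for $J$. ∎

**Remarks.** For a ball, (7) gives $-\log\det=+\infty$ at contact. So the determinant has exactly one critical point in $D_r$, its global maximum. Taking $w=\tau^{-2}$ and using $\Gamma(-\frac12)<0$ shows that the Casimir energy $\frac12\zeta_{-1/2}$ is strictly concave on $X$. For Dirichlet star bodies in convex cavities, this strengthens the superharmonicity in [RKE].

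## 5. Proof of Theorem C(1)

We use a strict version of the standard reflection argument; compare [HKK, EH, Li, AA] and the two-point rearrangement in [BS].

**Lemma.** *Let $H$ be an open half-space and $\sigma$ the reflection in $\partial H$. Suppose that $\sigma(D\cap H)\subset D$ and $\sigma D\ne D$. If $x\in H\cap\overline{D_r}$, then $\sigma x\in\overline{D_r}$ and $Z_t(\sigma x)<Z_t(x)$ for every $t>0$.*

*Proof.* Let $y\in\operatorname{int}B_x$. If $y\in H$, then $\sigma y\in D$ by hypothesis. Otherwise $|\sigma y-x|\le|y-x|$, and again $\sigma y\in D$. Hence $\sigma x\in\overline{D_r}$.

Let $f$ and $g$ be the indicators of $\overline D$ and $(\operatorname{int}B_x)^c$. On $H$ we have $f\circ\sigma\ge f$ and $g\circ\sigma\ge g$. Let $m$ be a power of $2$, let $p$ be the free heat kernel at time $t/m$, and put
$$T_m(h)=\int\prod_{i\in\mathbb Z/m}p(y_i-y_{i+1})\,h(y_i)\,dy_i.$$
As $m\to\infty$, $T_m(fg)$ decreases to the measure of the loops contained in $\overline D\setminus\operatorname{int}B_x$. This limit equals $Z_t(x)$. Indeed, for fixed $\gamma$, the additional starting points lie in the boundary of a convex set or in a positive level set of a distance function, and both are Lebesgue null. Likewise $T_m(f\cdot(g\circ\sigma))\to Z_t(\sigma x)$.

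Write each $y_i$ as $w_i$ or $\sigma w_i$, with $w_i\in H$. Then
$$p(y_i-y_{i+1})=p(w_i-\sigma w_{i+1})+p_H(w_i,w_{i+1})\,\mathbf 1_{\{y_i,\,y_{i+1}\text{ on the same side}\}},$$
where $p_H\ge0$ is the Dirichlet heat kernel of $H$. Expand the product over $i$. Each term divides $\mathbb Z/m$ into blocks on which the side is constant.

For a block, put $f_+=\prod f(w_i)$ and $f_-=\prod f(\sigma w_i)$, and define $g_\pm$ similarly. Summing over the side of the block gives the factor $f_+g_++f_-g_-$ in $T_m(fg)$. It gives the factor $f_+g_-+f_-g_+$ in $T_m(f\cdot(g\circ\sigma))$. The first factor exceeds the second by $(f_--f_+)(g_--g_+)\ge0$.

So every term contributes a nonnegative amount to the difference. Keep only the term in which all kernels are $p_H$, and let $m\to\infty$. Then $Z_t(x)-Z_t(\sigma x)$ is at least the measure of the loops in $(H\cap\sigma D)\setminus B_{\sigma x}$ that visit both $\operatorname{int}B_x$ and $\overline D^{\,c}$.

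This set of loops is open, and it remains to see that it is nonempty. Since $\sigma D\ne D$, there is $y\in(H\cap\sigma D)\setminus\overline D$. The segment from $y$ to $x$ lies in $H\cap\sigma D$. It enters $\operatorname{int}B_x$ before it can meet $B_{\sigma x}$, because $B_{\sigma x}\cap H\subset\operatorname{int}B_x$. Running back and forth along an initial part of this segment gives a suitable loop. ∎

Now let $x\in\overline{D_r}\setminus\heartsuit$, and choose $e$ with $x\cdot e>a(e)$. For every $a>a(e)$, the half-space $\{y\cdot e>a\}$ satisfies the hypotheses of the Lemma. The inclusion follows from convexity. Symmetry about this plane is impossible, since every lower plane would then cut off more than half the volume of $D$.

Taking $a(e)<a<x\cdot e$ gives a position with strictly smaller $Z_t$ for all $t$. With (1), this proves Theorem C(1). ∎

If $x\in D_r\setminus\heartsuit$, we may instead take $a$ slightly larger than $x\cdot e$ and apply the Lemma to $\sigma_{e,a}x$. This shows that
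$$Z_t\text{ and }\zeta_s\text{ have no local maximum in }D_r\setminus\heartsuit\qquad(t,s>0).\tag{17}$$

## 6. Proof of Theorem C(2)

Let $B(o,R)\subset D$ and $b=R-r$. Every $x\in D_r$ can be written as
$$x=x^*-\varepsilon v,\qquad x^*\in\partial D_r,\quad v=x^*-o,\quad0<\varepsilon\le1.$$
We show that $Z_t(x)<Z_t(x^*)$ for small $t$, uniformly in $x^*$ and $\varepsilon$. Constants in this section depend only on $D$ and $r$. By (4), it suffices to prove $\mathbb E\Theta>0$, where
$$\Theta=|W\cap(Y-x)|-|W\cap(Y-x^*)|.$$
We always have $|\Theta|\le C\varepsilon$.

Suppose that $2\|\gamma\|<b$. For $z\in W$, the loop $z+\gamma$ lies in $B(0,R)$, so $o+z\in Y$. By convexity, $x^*+z\in Y$ then implies $x+z\in Y$. Hence
$$\Theta=|\{z\in W:\ x+z\in Y,\ x^*+z\notin Y\}|\ge0.\tag{18}$$

Take $N$ as in (6). Since $o+RN\in\overline D$, we have $b\le N\cdot v\le|v|\le d$. With $\ell=rb/d^2$, it follows that
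$$|rN-\ell v|\le r\sqrt{1-b^2/d^2}.$$
Consider the event $\mathcal E=\{N\cdot\beta(\frac12)\ge3,\ \|\beta\|\le4\}$. Its probability is positive and independent of $N$. For small $t$, (18) holds on $\mathcal E$.

Let $Q\subset\overline{B(0,r)}$ be the ball with centre $(r-\sqrt t)N$ and radius $\sqrt t$. On $\mathcal E$, fix $z\in Q$ and consider the open interval
$$I=\{\alpha:x^*+z-\alpha v\in Y\}.$$
For small $t$, it contains $\ell$, because
$$|z-\ell v|+\|\gamma\|\le r\sqrt{1-b^2/d^2}+6\sqrt t<r.$$
By (6), it contains no $\alpha\le\sqrt t/d$, because for such $\alpha$
$$N\cdot\big(z-\alpha v+\gamma(\tfrac12)\big)\ge(r-2\sqrt t)-\sqrt t+3\sqrt t=r.$$
Thus $\alpha_0=\inf I$ lies in $[\sqrt t/d,\ell)$.

Let $\alpha_0-\varepsilon\sqrt t/d<\alpha<\alpha_0$, and put $z'=z-\alpha v$. Since $0\le\alpha\le\ell$, we have $z'\in\overline{B(0,r)}\subset W$. Also $x^*+z'\notin Y$. On the other hand, $o+z'\in Y$ means that $\alpha+1\in I$. Since $\alpha_0<\alpha+\varepsilon\le\alpha+1$, we get $x+z'\in Y$.

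So each line parallel to $v$ that meets $Q$ meets the set in (18) in length at least $\varepsilon b\sqrt t/d$. Hence $\Theta\ge c\varepsilon t^{n/2}$ on $\mathcal E$. Finally, $\mathbb P(2\|\gamma\|\ge b)\le Ce^{-c/t}$, so
$$\mathbb E\Theta\ge\varepsilon\big(ct^{n/2}-Ce^{-c/t}\big)>0$$
for small $t$. ∎

## 7. Proof of Theorem C(3)

Constants in this section depend only on $D$. A convex $C^2$ domain is a union of balls of some fixed radius $\delta>0$. Reflecting these balls shows that $a(e)\le\sup_{y\in D}y\cdot e-\delta$. Hence $\operatorname{dist}(\heartsuit,\partial D)\ge\delta$.

We show that, for sufficiently small $r\le\min(1,\delta/2)$,
$$Z_t(x)<Z_t(x^*)\qquad\text{for all }t>0,\ x\in\heartsuit,\ x^*\in\partial D_r.\tag{19}$$
Together with (17), (1) and lower semicontinuity, this proves the assertion.

**A lower bound in the heart.** Extend the normalized ground state of $\Omega_x$ by zero, and write it as $\alpha\varphi+v$ with $v\perp\varphi$. Then
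$$\mu(x)=\int\big(|\nabla v|^2-\Lambda v^2\big)\ge(1-\Lambda/\Lambda_2)\int|\nabla v|^2.$$
If $\alpha^2\le\frac12$, the right side is at least a positive constant. Otherwise $|v|=|\alpha|\varphi\ge c$ on $B_x$, and we use the embedding $H_0^1(D)\subset L^{2n/(n-1)}$. In both cases,
$$\mu(x)\ge cr^{n-1}.\tag{20}$$

**An upper bound at contact.** Let $u$ be a normalized function in the span of the first $k$ eigenfunctions $\varphi_j$ of $D$. Comparison with the free heat kernel at time $1/\Lambda_k$ gives $\sum_{j\le k}\varphi_j^2\le C\Lambda_k^{n/2}$. So $\|\Delta u\|_\infty\le C\Lambda_k^{1+n/4}$. The $W^{2,p}$ estimate with $p>n$ then gives $\|\nabla u\|_\infty^2\le C\Lambda_k^{2+n/2}$.

Take a cutoff $0\le\eta\le1$ that vanishes on $B_{x^*}$, equals $1$ outside $B(x^*,2r)$, and has $|\nabla\eta|\le1/r$. On $D\cap B(x^*,2r)$ we have $|u|\le3r\|\nabla u\|_\infty$. Hence, with $\epsilon_k=Cr^n\Lambda_k^{2+n/2}$,
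$$\|\nabla(\eta u)\|_2^2\le\Lambda_k+\epsilon_k,\qquad\|\eta u\|_2^2\ge1-\epsilon_k.$$

If $\epsilon_k\le\frac12$, min–max gives $\lambda_k(x^*)-\Lambda_k\le2\epsilon_k(1+\Lambda_k)$. If $\epsilon_k>\frac12$, we simply use $e^{-t\Lambda_k}\le2\epsilon_ke^{-t\Lambda_k}$. In both cases,
$$e^{-t\Lambda_k}-e^{-t\lambda_k(x^*)}\le C(1+t)\,r^n\Lambda_k^{3+n/2}e^{-t\Lambda_k}.$$
Summing with Weyl's law, we obtain for small $r$
$$\mu(x^*)\le Cr^n,\qquad F_t(x^*)\le Cr^n\big(t+t^{-n-3}\big)e^{-t\Lambda}.\tag{21}$$

**Three ranges of time.** Put $j=2n+8$.

*Case $t\le r^{1/j}$.* Here $\min(r,\sqrt t)\ge t^j$. By (5) and (7),
$$G_t(x)/G_t(x^*)\le Ct^{-nj}e^{-c/t}.$$
This is less than $1$ throughout the range when $r$ is small.

*Case $r^{1/j}\le t\le1/r$.* Here $tr^{n-1}\le1$, so (20) gives
$$F_t(x)\ge e^{-t\Lambda}\big(1-e^{-t\mu(x)}\big)\ge cr^{n-1}te^{-t\Lambda}.$$
By (21), $F_t(x^*)\le Cr^{n-1/2}te^{-t\Lambda}$. So $F_t(x^*)<F_t(x)$ when $r$ is small.

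*Case $t\ge1/r$.* We have $Z_t(x)\le e^{-t\lambda_1(x)}+Ce^{-t\Lambda_2}$ and $Z_t(x^*)\ge e^{-t\lambda_1(x^*)}$. By (20) and (21), for small $r$,
$$\frac{Z_t(x)}{Z_t(x^*)}\le e^{-ctr^{n-1}}+Ce^{-ct}\le e^{-cr^{n-2}}+Ce^{-c/r}<1.$$

This proves (19). ∎
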